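\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{thm}

\newcommand{\fm}{\mathfrak{m}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\CM}{CM}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[Resolving subcategories closed under cosyzygies]
{Resolving subcategories closed under cosyzygies\\
and a theorem of Sadeghi and Takahashi}
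\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\em 2020 Mathematics Subject Classification.} 13C60, 13D02}
\thanks{{\em Key words and phrases.} cosyzygy, Koszul complex, radius,
resolving subcategory, stable annihilator, totally reflexive module}

\begin{abstract}
Let $(R,\fm,k)$ be a commutative Noetherian local ring, and let $\X$ be a
resolving subcategory closed under $n$-th cosyzygies. For
$1\le n\le\depth R+1$, Sadeghi and Takahashi proved that $\X$ contains
$\Omega^{n-1}k$ unless all of its modules are totally reflexive. This paper
gives a short proof, by reduction to modules stably annihilated by $\fm$.
The proof also shows that the upper bound on $n$ is unnecessary.
\end{abstract}
\maketitle

\section{Introduction}

In this paper $(R,\fm,k)$ is a commutative Noetherian local ring. We write
$\md R$ for the category of finitely generated $R$-modules, and $\G(R)$ and
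$\CM(R)$ for its full subcategories of totally reflexive modules and of
maximal Cohen--Macaulay modules. Dao and Takahashi \cite{DT} introduced the
radius of a subcategory of $\md R$. They made the conjecture below and
settled it for complete intersections.

\begin{conj}[Dao--Takahashi]\label{conj}
Over a Cohen--Macaulay local ring, a resolving subcategory of finite radius
consists of maximal Cohen--Macaulay modules.
\end{conj}

In positive dimension, a resolving subcategory containing $k$ has infinite
radius \cite[Theorem 4.4]{DT}. One is thus led to look for closure
properties that force $k$, or one of its syzygies, into the subcategory. The
main theorem of Sadeghi and Takahashi \cite[Theorems 1.3 and 4.8]{ST} is of
this kind.

\begin{thm}[Sadeghi--Takahashi]\label{st}
Let $\X$ be a resolving subcategory of $\md R$.
\begin{enumerate}[\rm(i)]
\item If $\Omega^{-n}\X\subseteq\X$ for an integer $1\le n\le\depth R+1$,
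then $\X\subseteq\G(R)$ or $\Omega^{n-1}k\in\X$. In particular, if
$\Omega^{-1}\X\subseteq\X$, then $\X\subseteq\G(R)$ or $k\in\X$.
\item If $\Omega^{-1}\X\subseteq\X$, $\dim R>0$ and $\X$ has finite radius,
then $\X\subseteq\G(R)$. Hence Conjecture \ref{conj} holds for $\X$.
\end{enumerate}
\end{thm}

The proof in \cite{ST}, the only one we know, treats rings of depth zero and
of positive depth separately. It shrinks nonfree loci until the relevant Ext
modules have finite length, and then extracts $k$ from the extensions given
by their socle elements. In positive depth this takes three intermediate
claims, a criterion for $n$-torsionfreeness \cite{Ma}, an induction on length
and two pushout diagrams.

Our proof makes a stronger reduction at the start. If $\X$ has a module that
is not totally reflexive, then the Koszul complex produces another one in
$\X$ whose stable endomorphism ring is annihilated by $\fm$ itself (Lemma
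\ref{key}). The relevant Ext modules are then $k$-vector spaces, so $k$
splits off from any of them that is nonzero. After that, two standard exact
sequences suffice. The argument does not depend on the depth of $R$, and it
yields the following sharper form of Theorem \ref{st}(i).

\begin{thm}\label{main}
Let $\X$ be a resolving subcategory of $\md R$ with
$\Omega^{-n}\X\subseteq\X$ for some $n\ge1$. Then one of the following holds.
\begin{enumerate}[\rm(i)]
\item $\X\subseteq\G(R)$.
\item $k\in\X$.
\item $R$ is Gorenstein of dimension $d$ with $2\le d\le n$, and
$\Omega^{d-1}k\in\X$.
\end{enumerate}
In particular, $\X\subseteq\G(R)$ or $\Omega^{n-1}k\in\X$.
\end{thm}

The tools come from earlier work. The two exact sequences belong to the
theory of Auslander and Bridger \cite{AB}, and the idea of using the first
to place $\Ext_R^i(\Tr M,R)$ in $\X$ is taken from \cite{ST}. Each step of
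our Koszul construction is, on modules, Takahashi's pushout
\cite[Proposition 4.2]{T1}, which also underlies \cite[Lemma 3.4]{ST}; see
\cite{T2} for Koszul complexes in resolving subcategories of the derived
category. Modules stably annihilated by $\fm$ are studied by Mifune
\cite{Mi}. Our contribution is to apply the construction to a whole two-sided
complex, where it gives annihilation by $\fm$ while preserving the failure of
total reflexivity, and to derive the theorem from this.

Section 2 fixes notation and derives the two exact sequences. Section 3
contains the reduction, and Section 4 proves Theorems \ref{main} and
\ref{st}. These sections use only the basic properties of syzygies and
transposes and textbook facts on injective dimension. Section 5, which is not
needed for the main theorem, recovers the other cases of Conjecture
\ref{conj} listed in \cite[Theorem 1.2]{ST}.

\section{Notation and preliminaries}

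Modules are finitely generated, subcategories are full and closed under
isomorphisms, and $(-)^*=\Hom_R(-,R)$. The notation $M\approx N$ means that
$M$ and $N$ become isomorphic after adding free summands.

\begin{dfn}
Let $F_1\to F_0\to M\to0$ be a free presentation. The {\em syzygy}
$\Omega M$ is the kernel of $F_0\to M$, and the {\em transpose} $\Tr M$ is
the cokernel of $F_0^*\to F_1^*$. A {\em left approximation} of $M$ is a map
$f$ from $M$ to a free module such that $f^*$ is surjective; its cokernel is
the {\em cosyzygy} $\Omega^{-1}M$. Iteration defines $\Omega^iM$ for all
$i\in\mathbb Z$. These modules are well defined up to $\approx$, and exact
sequences involving them are understood up to free summands.

The module $M$ is {\em totally reflexive} if
$\Ext_R^{>0}(M,R)=0=\Ext_R^{>0}(\Tr M,R)$. This is equivalent to asking that
$M$ be reflexive with $\Ext_R^{>0}(M\oplus M^*,R)=0$; see \cite{AB}.
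\end{dfn}

\begin{dfn}
A subcategory $\X$ of $\md R$ is {\em resolving} if it contains $R$ and is
closed under direct summands, extensions and kernels of epimorphisms. It is
then closed under syzygies and under $\approx$.

For a class $\mathcal C$ of modules, let $[\mathcal C]$ consist of the direct
summands of finite direct sums of $R$ and the $\Omega^iC$ with
$C\in\mathcal C$ and $i\ge0$. For a module $C$, put $[C]_1=[\{C\}]$ and
$[C]_r=[\mathcal E]$, where $\mathcal E$ consists of the middle terms of the
exact sequences $0\to X\to E\to Y\to0$ with $X\in[C]_{r-1}$ and $Y\in[C]_1$.
We say that $\X$ has {\em finite radius} if $\X\subseteq[C]_r$ for some $C$
and $r$.
\end{dfn}

Let $T=(\cdots\to T_1\to T_0\to T_{-1}\to\cdots)$ be a complex of free
modules. Put $C_i(T)=\Coker(T_{i+1}\to T_i)$, and let $H^i(T^*)$ be the
cohomology of $T^*$ at $T_i^*$. The sequence
\[
0\to H_i(T)\to C_i(T)\to T_{i-1}\to C_{i-1}(T)\to0
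\]
is exact, and $C_i(T)^*$ is the kernel of $T_i^*\to T_{i+1}^*$. Therefore:
\begin{enumerate}[\rm(a)]
\item if $H_i(T)=0$, then $C_i(T)\approx\Omega C_{i-1}(T)$;
\item if $H^i(T^*)=0$, then $C_{i-1}(T)\approx\Omega^{-1}C_i(T)$.
\end{enumerate}

We use the following complexes, for which see Kato \cite{K}.

\begin{dfn}
A complex $T$ of free modules is a {\em standard complex} of $M$ if
$C_0(T)\cong M$, $H_{>0}(T)=0$ and $H^{\le0}(T^*)=0$. One is obtained by
splicing a free resolution of $M$ with the dual of a free resolution of $M^*$
along the map $M\to M^{**}$.
\end{dfn}

\begin{lem}\label{std}
Let $T$ be a standard complex of $M$. Then $C_i(T)\approx\Omega^iM$ for all
$i\in\mathbb Z$, and for $i>0$ one has
\[
H^i(T^*)\cong\Ext_R^i(M,R),\qquad H_{1-i}(T)\cong\Ext_R^i(\Tr M,R).
\]
Thus $M$ is totally reflexive if and only if $T$ and $T^*$ are exact.
Moreover, there are exact sequences
\begin{gather}
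0\to\Ext_R^i(\Tr M,R)\to\Omega^{1-i}M\to\Omega\Omega^{-i}M\to0
\qquad(i>0),\label{A}\\
0\to\Ext_R^1(M,R)\to\Tr M\to\Omega\Tr\Omega M\to0.\label{B}
\end{gather}
\end{lem}

\begin{proof}
The first assertion follows from (a) and (b). The isomorphisms hold because
$\cdots\to T_1\to T_0$ resolves $M$ and $\cdots\to T_0^*\to T_1^*$ resolves
$\Tr M$. The four-term sequence above gives \eqref{A} when applied to $T$ at
$T_{1-i}$, and \eqref{B} when applied to $T^*$ at $T_1^*$.
\end{proof}

\section{Modules stably annihilated by the maximal ideal}

Let $\A$ be the subcategory of modules on which multiplication by each
element of $\fm$ factors through a free module. The functors $\Omega$, $\Tr$
and $\Ext_R^i(-,R)$ for $i>0$ are $R$-linear on the stable category of
$\md R$. Hence $\A$ is closed under syzygies and transposes, and for $M\in\A$
and $i>0$ both $\Ext_R^i(M,R)$ and $\Ext_R^i(\Tr M,R)$ are $k$-vector spaces.

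The next lemma is the main step of the paper.

\begin{lem}\label{key}
Let $\X$ be a resolving subcategory of $\md R$. If $\X\nsubseteq\G(R)$, then
$\X\cap\A\nsubseteq\G(R)$.
\end{lem}

\begin{proof}
For a complex $V$ of free modules and $x\in\fm$, let $V(x)$ be the shifted
cone of multiplication by $x$:
\[
V(x)_i=V_i\oplus V_{i+1},\qquad
\partial(a,b)=(\partial a,\,xa-\partial b).
\]
Its homology and that of its dual fit into exact sequences
\begin{gather*}
H_{i+1}(V)\xrightarrow{x}H_{i+1}(V)\to H_i(V(x))\to H_i(V),\\
H^i(V^*)\xrightarrow{x}H^i(V^*)\to H^i(V(x)^*)\to H^{i+1}(V^*).
\end{gather*}
The construction has three properties.
\begin{enumerate}[\rm(1)]
\item Each of the conditions ``$V$ is exact'', ``$V^*$ is exact'' and
``$H^{>0}(V^*)=0$'' holds for $V$ if and only if it holds for $V(x)$. This
follows from the two sequences and Nakayama's lemma.
\item If $H_{>0}(V)=0$ and $C_0(V)\in\X$, then the same is true of $V(x)$.
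Indeed, the first sequence gives $H_{>0}(V(x))=0$. As $H_1(V)=0$, the
sequence $0\to C_1(V)\to C_0(V(x))\to C_0(V)\to0$ is exact and
$C_1(V)\approx\Omega C_0(V)$.
\item Multiplication by $x$ on $V(x)$ is null-homotopic, via
$(a,b)\mapsto(b,0)$. If multiplication by $y\in R$ is null-homotopic on $V$
via $h$, then it is so on $V(x)$ via $(a,b)\mapsto(ha,-hb)$.
\end{enumerate}

Take $M\in\X\setminus\G(R)$, a standard complex $T$ of $M$, and generators
$x_1,\dots,x_e$ of $\fm$. Put $U=T(x_1)\cdots(x_e)$ and $N=C_0(U)$. (Thus
$U\cong\Hom_R(K,T)$, where $K$ is the Koszul complex on the $x_j$.) By (2) we
have $H_{>0}(U)=0$ and $N\in\X$. By (3), multiplication by each element of
$\fm$ is null-homotopic on $U$, so on $N$ it factors through $U_{-1}$. Hence
$N\in\A$.

Suppose that $N$ is totally reflexive. Then
$H^{>0}(U^*)=\Ext_R^{>0}(N,R)=0$, so $H^{>0}(T^*)=0$ by (1). As $T$ is
standard, $T^*$ is exact, and by (1) so is $U^*$. Therefore $U$ is a standard
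complex of $N$, and it is exact by Lemma \ref{std}. By (1) again, $T$ is
exact. Now $T$ and $T^*$ are both exact, contrary to $M\notin\G(R)$.
\end{proof}

\section{Closedness under $n$-th cosyzygies}

We first record which cosyzygies lie in a subcategory closed under
$\Omega^{-n}$. For $n=1$ there is nothing to prove.

\begin{lem}\label{cos}
Let $\X$ be a resolving subcategory with $\Omega^{-n}\X\subseteq\X$, where
$n\ge1$, and let $M\in\X$.
\begin{enumerate}[\rm(i)]
\item One has $\Omega^{-i}M\in\X$ for all $i\gg0$.
\item If $\Ext_R^j(M,R)=0$ for $1\le j\le n$, or if $\Ext_R^j(\Tr M,R)=0$ for
$1\le j\le n$, then $\Omega^{-i}M\in\X$ for all $i\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The inclusion of the image of a left approximation is again a left
approximation. So every cosyzygy $Y$ satisfies $Y\approx\Omega^{-1}\Omega Y$,
and hence $\Omega^{-(n-1)}Y\approx\Omega^{-n}\Omega Y$. It follows that the
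set $\{i>0\mid\Omega^{-i}M\in\X\}$, which contains $n$, is stable under
adding $n-1$ as well as $n$. These two integers are coprime, so the set
contains all large integers.

(ii) It suffices to treat $0\le i\le n$. Apply (b), respectively (a), to a
standard complex of $M$. We get
$\Omega^{-i}M\approx\Omega^{-n}\Omega^{n-i}M$ in the first case and
$\Omega^{-i}M\approx\Omega^{n-i}\Omega^{-n}M$ in the second. Both right-hand
sides lie in $\X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume that $\X\nsubseteq\G(R)$ and $k\notin\X$. Then $\X$ contains no
nonzero $k$-vector space, so \eqref{A} shows that for $M\in\A$ and $i>0$,
\begin{equation}\tag{$*$}
\Omega^{1-i}M,\ \Omega^{-i}M\in\X
\quad\Longrightarrow\quad\Ext_R^i(\Tr M,R)=0.
\end{equation}

By Lemma \ref{key}, some $M\in\X\cap\A$ is not totally reflexive. If
$\Ext_R^{>0}(M,R)$ were zero, then so would be $\Ext_R^{>0}(\Tr M,R)$, by
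Lemma \ref{cos}(ii) and $(*)$. Hence, replacing $M$ by a syzygy, we may
assume that the vector space $E=\Ext_R^1(M,R)$ is nonzero. For $i>0$, the
sequence \eqref{B} induces an exact sequence
\begin{multline}\tag{$**$}
\Ext_R^{i+1}(\Tr\Omega M,R)\to\Ext_R^i(\Tr M,R)\\
\to\Ext_R^i(E,R)\to\Ext_R^{i+2}(\Tr\Omega M,R).
\end{multline}
By Lemma \ref{cos}(i) and $(*)$, applied to $M$ and $\Omega M$, the second
and fourth terms vanish for $i\gg0$. Thus $\Ext_R^i(k,R)=0$ for $i\gg0$. This
means that $R$ is Gorenstein: it has injective dimension $d=\dim R$, and
$\Ext_R^i(k,R)\ne0$ precisely for $i=d$ \cite[3.1.14 and 3.1.17]{BH}. As
$E\ne0$, we have $d\ge1$.

Let $j\le d$ be the largest integer with $\Ext_R^j(M,R)\ne0$. Replacing $M$
by $\Omega^{j-1}M$, we keep $E\ne0$ and gain $\Ext_R^{>1}(M,R)=0$. The dual
of a free resolution of $M$ now exhibits $\Tr\Omega M$ as a $d$-th syzygy, so
the outer terms of $(**)$ vanish. Consequently
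$\Ext_R^i(\Tr M,R)\cong\Ext_R^i(E,R)$ for all $i>0$. This module is zero for
$i\ne d$ and is a nonzero vector space $W$ for $i=d$. If $d>n$, then Lemma
\ref{cos}(ii) and $(*)$ would give $W=0$. Hence $d\le n$.

The sequences \eqref{A} for $i\ne d$ show that
\[
M\approx\Omega^{d-1}\Omega^{1-d}M,\qquad
\Omega^{-d}M\approx\Omega^{n-d}\Omega^{-n}M\in\X.
\]
Taking $(d-1)$-th syzygies in \eqref{A} for $i=d$, we obtain from the
horseshoe lemma an exact sequence
\[
0\to\Omega^{d-1}W\to M\to\Omega^d\Omega^{-d}M\to0.
\]
Its last two terms lie in $\X$, and therefore $\Omega^{d-1}k\in\X$. Finally,
$d\ge2$ because $k\notin\X$.
\end{proof}

\begin{rmk}
For $n=1$ the proof ends at $(**)$. By $(*)$ the second and fourth terms
vanish for every $i>0$, so $R$ is self-injective, which contradicts $E\ne0$.
\end{rmk}

The third alternative of Theorem \ref{main} cannot be omitted; compare
\cite[Example 4.17]{ST}.

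\begin{ex}
Let $R$ be Gorenstein of dimension $d$ with $2\le d\le n$, and let $\X$
consist of the modules of depth at least $d-1$. Every module
$\Omega^{-n}M\approx\Tr\Omega^n\Tr M$ is totally reflexive, so $\X$ is a
resolving subcategory closed under $\Omega^{-n}$. It does not contain $k$,
and $\Omega^{d-1}k\in\X\setminus\G(R)$.
\end{ex}

It remains to deduce Theorem \ref{st}(ii). The bound on torsion used here is
due to Dao and Takahashi \cite[Proposition 4.3]{DT}.

\begin{cor}
Let $\dim R>0$, and let $\X$ be a resolving subcategory of finite radius
closed under cosyzygies. Then $\X\subseteq\G(R)$. If $R$ is Cohen--Macaulay,
then $\X\subseteq\CM(R)$.
\end{cor}

\begin{proof}
Let $\X\subseteq[C]_r$, and choose $a>0$ with
$\fm^a\Gamma_\fm(R\oplus C)=0$. Since $\Gamma_\fm$ is left exact and syzygies
embed in free modules, induction on $r$ gives $\fm^{ar}\Gamma_\fm(X)=0$ for
all $X\in[C]_r$. If $k\in\X$, then $R/\fm^{ar+1}\in\X$, so
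$\fm^{ar}=\fm^{ar+1}$, contrary to $\dim R>0$. Hence $\X\subseteq\G(R)$ by
Theorem \ref{main}. A totally reflexive module is an arbitrarily high syzygy,
which gives the last assertion.
\end{proof}

\section{Resolving subcategories of finite radius}

In this section $R$ is Cohen--Macaulay of dimension $d$. We recover
\cite[Theorem 1.2]{ST}, with Lemma \ref{key} taking the place of the
reduction by nonfree loci. We quote two results, both of which are also used
in \cite{ST}.
\begin{enumerate}[\rm(F1)]
\item A resolving subcategory containing a syzygy of $k$ and a nonzero module
of depth $s$ contains $\Omega^sk$ \cite[Proposition 4.2]{DT1}.
\item If $R$ is Gorenstein, and $\codim R\le4$ or $\mathrm e(R)\le11$, then
every module with bounded Betti numbers has an eventually periodic minimal
free resolution \cite[Theorem 1.6]{Av}, \cite[Theorem 1.2]{GP}.
\end{enumerate}
We also use an elementary fact about a resolving subcategory $\X$. If
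$0\to X_j\to\cdots\to X_0\to Y\to0$ is exact with all $X_i\in\X$, then
$\Omega^jY\in\X$. This follows by induction on $j$ from the exact sequence
$0\to\Omega Y\to Z\to X_0\to0$, where $Z$ is the kernel of $X_0\to Y$.

The next lemma is known; see \cite[Proposition 4.9]{DT} and
\cite[Lemma 3.3]{ST}.

\begin{lem}\label{rad}
Let $\X$ be a resolving subcategory of finite radius.
\begin{enumerate}[\rm(i)]
\item No module in $\X$ has projective dimension one.
\item If $\X$ contains a syzygy of $k$, then $\X\subseteq\CM(R)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Suppose otherwise; then $d>0$. The modules in $\X$ of projective
dimension at most one form a resolving subcategory not contained in $\G(R)$.
By Lemma \ref{key} it has a nonfree member $N\in\A$. As
$\Tr N\approx\Ext_R^1(N,R)$ is a nonzero vector space, $\Tr k\in\X$. Modules
of finite length have zero dual, so by the snake lemma $\Tr$ takes short
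exact sequences of them to short exact sequences. Hence $\Tr(R/\fm^i)\in\X$
for all $i$.

Let $\X\subseteq[C]_r$, and let $\omega$ be the canonical module of the
completion $\widehat R$. The $\widehat R$-module
$\bigoplus_{j>0}\Ext_R^j(C,\omega)$ is finitely generated and vanishes at the
minimal primes, so a nonzerodivisor $a\in\widehat R$ annihilates it. By
induction on $r$, the element $a^r$ annihilates $\Ext_R^{>0}(X,\omega)$ for
all $X\in[C]_r$. In particular it annihilates
$\Ext_R^1(\Tr(R/\fm^i),\omega)\cong\omega/\fm^i\omega$ for all $i$. Then
$a^r\omega=0$, which is impossible as $\omega$ is faithful.

(ii) Otherwise $d>0$, and $\Omega^{d-1}k\in\X$ by (F1). Then
$\Omega^{d-1}L\in\X$ for every module $L$ of finite length. Taking $L=R/Q$
for a parameter ideal $Q$ contradicts (i).
\end{proof}

In the following theorem, our proofs of (ii) and (iii) follow the ideas of
\cite[Section 4]{NT}, \cite[Theorem 4.10]{DT} and \cite[Section 3]{ST}, and
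are included only for completeness.

\begin{thm}[Sadeghi--Takahashi]
A resolving subcategory $\X$ of finite radius lies in $\CM(R)$ in each of the
following cases.
\begin{enumerate}[\rm(i)]
\item $\X^*\subseteq\X$.
\item $R$ has minimal multiplicity, that is, $\mathrm e(R)=\codim R+1$.
\item $R$ is as in {\rm(F2)}, and the modules in $\X$ have bounded Betti
numbers.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose that $\X\nsubseteq\CM(R)$. Taking syzygies, we find $M\in\X$ of depth
$d-1$. By Lemma \ref{rad}, no syzygy of $k$ lies in $\X$, and the maximal
Cohen--Macaulay module $Y=\Omega M$ is not free.

(i) For $N\in\X\cap\A$ there is an exact sequence
\[
0\to N^*\to F^*\to(\Omega N)^*\to\Ext_R^1(N,R)\to0
\]
with $F$ free. So the vector space $\Ext_R^1(N,R)$ has its second syzygy in
$\X$, and must be zero. Thus $\Ext_R^{>0}(-,R)$ vanishes on $\X\cap\A$. It
follows that $\Tr N\approx(\Omega^2N)^*$ lies in $\X\cap\A$, and hence that
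$N$ is totally reflexive. Lemma \ref{key} gives
$\X\subseteq\G(R)\subseteq\CM(R)$, a contradiction.

(ii) There is a finite free local $R$-algebra $S$ with maximal ideal $\fm S$
such that $\fm S$ has a parameter ideal $Q$ as a reduction. Indeed, if $k$ is
infinite, take $S=R$. If $k$ is finite, the associated graded ring of $R$
acquires a linear system of parameters over some finite field
$k[z]/(\bar f)$, and we take $S=R[z]/(f)$ with $f$ monic. Since $S/Q$ has
length $\mathrm e(R)=\codim R+1$ over $S$, we have $\fm^2S\subseteq Q$.

Let $0\to Z\to F\to Y\to0$ be exact with $F$ free and $Z\subseteq\fm F$. As
$Y$ is maximal Cohen--Macaulay, $Z\otimes_RS/Q$ embeds in
$\fm(F\otimes_RS/Q)$, so it is a nonzero $k$-vector space. The Koszul complex
of $Q$ on $Z\otimes_RS$ resolves it by direct sums of copies of $Z\in\X$.
Hence $\Omega^dk\in\X$, a contradiction.

(iii) Here $Y$ is totally reflexive. By (F2) we have
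$\Omega^jY\approx\Omega^{j+p}Y$ for some $j\ge0$ and $p\ge2$, so
$\Omega^{-2}Y\approx\Omega^{p-2}Y\in\X$. Write $M=F/Y$ with $F$ free, and
take a left approximation $Y\to P$. The map $Y\to P\oplus F$ is also a left
approximation, and its cokernel $L\approx\Omega^{-1}Y$ contains $P$ with
$L/P\cong M$. Embed $L$ in a free module $P'$ with
$P'/L\approx\Omega^{-2}Y$. The exact sequence $0\to M\to P'/P\to P'/L\to0$
shows that $P'/P$ lies in $\X$ and has depth $d-1$. It therefore has
projective dimension one, contrary to Lemma \ref{rad}(i).
\end{proof}

\end{document}
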